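\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Uniformly mean convex 3-manifolds]{Classification of 3-Manifolds with Nonnegative Scalar Curvature and Uniformly Mean Convex Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the orientable 3-manifolds that carry a complete metric with nonnegative scalar curvature and uniformly mean convex boundary. They are the possibly infinite connected sums of handlebodies and of boundaryless manifolds with complete metrics of positive scalar curvature. The same list results if the mean curvature may decay like $C/d$ with $C>4/3$, where $d$ is the distance to a point. This gives a boundary version of Gromov's critical decay conjecture in dimension three, with the optimal exponent.
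\end{abstract}

\maketitle

\section{Introduction}

In \cite[Problem 27]{Yau}, Yau asked for a classification of complete 3-manifolds with positive scalar curvature (PSC). For manifolds with boundary, the question needs a lower bound on the mean curvature $H$ of the boundary as well as on the scalar curvature $R$. Which 3-manifolds carry a complete metric with $R\geq 0$ and $H\geq 1$?

The case of empty boundary is well understood. By work of Schoen--Yau, Gromov--Lawson and Perelman, the closed orientable PSC 3-manifolds are the connected sums of spherical space forms and copies of $\Sph^2\times\Sph^1$. Open manifolds with $R\geq1$ are infinite sums of the same pieces. This was shown under extra hypotheses in \cite{CWY,BBM}, and in general by Gromov \cite{Gromov} and J.~Wang \cite{Wang}. A classification assuming only $R>0$ was given recently in \cite{Class}. We write $\cP$ for the class of connected orientable 3-manifolds without boundary, closed or open, that admit a complete PSC metric.

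When the boundary is nonempty, Carlotto and Li settled the compact case.

\begin{theorem*}[\cite{CL}]
A compact connected orientable 3-manifold with boundary admits a metric with $R>0$ and $H>0$ if and only if it is an interior connected sum of handlebodies, spherical space forms and copies of $\Sph^2\times\Sph^1$.
\end{theorem*}

J.~Wang \cite{Wang} treated noncompact manifolds with mean convex boundary when $R\geq1$. If one only has $R\geq0$, the uniform positivity must come from the boundary. In that setting Wu \cite{Wu} showed that a connected noncompact boundary with $H\geq2$ is exhausted by regions whose boundary curves span minimal disks. That result does not identify the pieces between the disks, and it does not address the interior.

In this paper we answer the question above. We need two definitions. A \emph{handlebody} is a connected orientable 3-manifold obtained from at most countably many closed balls by attaching 1-handles, finitely many to each ball. Equivalently, it is a closed orientable thickening of a connected locally finite graph. For instance, a closed half-space is the thickening of a ray. We call $M$ a \emph{connected sum} of manifolds $M_v$ if the interior of $M$ contains a locally finite family of disjoint 2-spheres such that the $M_v$ are the components obtained by cutting along these spheres and capping them with balls. The family may be empty or infinite, and the spheres need not separate.

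\begin{theorem}[Classification]\label{main}
Let $M$ be a connected orientable 3-manifold with nonempty boundary. The following are equivalent.
\begin{enumerate}
\item $M$ admits a complete metric with $R\geq0$ and $H\geq1$.
\item $M$ admits a complete metric with $R>0$ and $H\geq1$.
\item $M$ is a connected sum of handlebodies and of manifolds in $\cP$.
\end{enumerate}
\end{theorem}

We assume no bound on the geometry and no finiteness of the topology. The boundary may have infinitely many components, compact or not. Theorem \ref{main} reduces the problem exactly to the boundaryless one, and its proof does not use \cite{Class}.

A related question is how fast the curvature may decay before new manifolds appear. Gromov \cite{Gromov} conjectured that quadratic decay is critical for scalar curvature: a manifold with a complete PSC metric such that $R\geq C/d^2$ at infinity, for a large enough dimensional constant $C$, should also have a complete metric with $R\geq1$. Here $d$ is the distance to a fixed point. In dimension three this was proved by Balacheff, Gil Moreno de Mora Sard\`a and Sabourau \cite{BGS}, and the best constant was found by S.~Chen \cite{Chen}. We prove the corresponding statement for mean curvature, where the critical decay is linear.

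\begin{theorem}[Linear decay]\label{decay}
Let $(M^3,g)$ be complete, connected and orientable, with nonempty boundary, $R\geq0$ and $H>0$. If $\p M$ is noncompact, assume that
\begin{equation}\label{hyp}
\liminf_{x\in\p M,\ d(x)\to\infty} d(x)H(x)>\frac43 .
\end{equation}
Then $M$ is a connected sum of handlebodies and of manifolds in $\cP$. In particular, $M$ also admits a complete metric with $R>0$ and $H\geq1$.
\end{theorem}

The conclusion fails if we only require $H\geq c/(d\log^2d)$ at infinity (Example \ref{sharp}), so the exponent is optimal. We do not know whether the constant $4/3$ can be lowered.

For irreducible manifolds the class $\cP$ drops out of the statement.

\begin{corollary}\label{cor}
Let $(M,g)$ be as in Theorem \ref{decay}. For each component $F$ of $\p M$, the image of $\pi_1(F)$ in $\pi_1(M)$ is free. If $M$ is irreducible, then it is a handlebody. If $M$ is contractible and $\p M\cong\R^2$, then $M$ is diffeomorphic to a closed half-space.
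\end{corollary}

The proof cuts $M$ along surfaces with prescribed mean curvature and prescribed contact angle, both nonconstant. Functionals of this kind go back to Gromov \cite{Gromov}; see also \cite{Li,CW,Wu}. As in \cite{Wu}, a varying angle makes the surface meet the boundary in a chosen region. As in the $\mu$-bubble and shielding arguments of \cite{Gromov,ChL,LUY}, a mean curvature that blows up confines the surface to a shell. We choose this mean curvature to be positive, so that the manifold left after a cut is again mean convex with a quantitative bound. A first round of cuts makes all boundary components compact. A second round replaces them by spheres that can be filled with PSC balls.

\section{Cutting results}\label{cutting}

All manifolds are smooth, and complete means complete as a metric space. We let $\eta$ be the outward unit normal of the boundary, $\sff=\nabla\eta$ its second fundamental form and $H=\operatorname{tr}\sff$. The unit ball in $\R^3$ then has $H=2$. The \emph{frontier} of a subset of a manifold $X$ is its topological boundary relative to $X$.

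For $a<s<b$ we set
\begin{equation}\label{hdef}
h_{a,b}(s)=\frac43\left(\frac1{s-a}+\frac1{b-s}\right),\qquad\text{so that}\qquad |h_{a,b}'|\leq\frac34h_{a,b}^2 .
\end{equation}
Every cut in this paper comes from the following lemma.

\begin{lemma}\label{bubble}
Let $X$ be an orientable Riemannian 3-manifold, possibly disconnected, with $R>0$ and $H>0$. Let $r:X\to[1,\infty)$ be smooth and proper with $|\nabla r|\leq1$. Let $a<b$ be regular values of $r$, and put $h=h_{a,b}(r)$. Let $\vartheta\in C^\infty(\p X)$ have $0$ and $\pi$ as regular values. Assume that $\{\vartheta\leq\pi\}$ is a compact subset of $\{a<r<b\}$, and that
\begin{equation}\label{bdycond}
H>h+|\nabla\vartheta|\quad\text{on }\{\vartheta\leq\pi\}.
\end{equation}
Then there is a compact region $E\subset\{a<r<b\}$ with the following properties.
\begin{enumerate}
\item $E$ is a neighborhood of $\{\vartheta\leq0\}$ in $X$, and it is disjoint from $\{\vartheta\geq\pi\}$.
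\item The frontier $\Sigma$ of $E$ is a smooth compact embedded surface, possibly empty, which meets $\p X$ transversally along $\p\Sigma$. Its mean curvature with respect to the outward normal of $X\setminus E$ is $h$.
\item Each component of $\Sigma$ is a disk or a sphere. On each sphere $\lambda_1(-\Delta+K)>0$, where $K$ is the Gauss curvature.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1.} We set up the minimization. Let $\theta=\min\{\pi,\max\{0,\vartheta\}\}$ and $\beta=\cos\theta$. Since $a,b$ are regular values and $h$ blows up there, we can choose $a<a'<b'<b$ so that $\{\vartheta\leq\pi\}\subset\{a'<r<b'\}$ and
\begin{equation}\label{ends}
\nabla r\neq0,\qquad \left|\dive\frac{\nabla r}{|\nabla r|}\right|<h\qquad\text{on }\{a<r\leq a'\}\cup\{b'\leq r<b\}.
\end{equation}
Fix $a''\in(a,a')$ and $b''\in(b',b)$. Among sets of finite perimeter contained in the compact set $D=\{a''\leq r\leq b''\}$, we minimize
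\[
\cA(E)=P(E)+\int_Eh-\int_{\p X\cap E}\beta .
\]
Here $P$ is the perimeter in the interior of $X$, and $\p X\cap E$ is meant in the sense of traces.

A minimizing sequence has bounded perimeter, because $\p X\cap D$ has finite area. Let $t$ be the distance to $\p X$. For $BV$ functions supported in $D$ and each small $\delta>0$ we have the trace inequality
\[
\int_{\p X}|f|\leq\int_{\{0<t<\delta\}}|Df|+C_\delta\int_X|f|.
\]
Together with $|\beta|\leq1$, this makes $\cA$ lower semicontinuous in $L^1$. So a minimizer $E$ exists.

\textit{Step 2.} We show that the constraint is inactive and that (1) holds. The barriers at the angles $0$ and $\pi$ are those of \cite[Section 2]{Wu}, with the term $h$ added.

Let $U$ be relatively open in $X$ with smooth frontier. Let $V$ be a smooth unit vector field near $\overline U\cap D$ that equals the outward normal of $U$ along the frontier. The Gauss--Green formula on $E\cap U$ gives
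\begin{equation}\label{remove}
\cA(E\setminus U)-\cA(E)\leq\int_{E\cap U}(\dive V-h)+\int_{\p X\cap E\cap U}(\beta-\langle V,\eta\rangle).
\end{equation}
If $U\subset D$, the same formula on $U\setminus E$ gives
\begin{equation}\label{add}
\cA(E\cup U)-\cA(E)\leq\int_{U\setminus E}(\dive V+h)-\int_{\p X\cap(U\setminus E)}(\beta+\langle V,\eta\rangle).
\end{equation}
Both left sides are nonnegative.

First take $U=\{r<a'\}$ and $V=\nabla r/|\nabla r|$. Since $\beta=-1$ on $\p X\cap U$, \eqref{ends} and \eqref{remove} show that $E\cap U$ is a null set. The same holds for $\{r>b'\}$. Thus $E\subset\{a'\leq r\leq b'\}$, and $E$ stays away from the frontier of $D$.

Next let $\psi$ be one of the functions $-\vartheta$ and $\vartheta-\pi$. We extend it to a collar of $\p X$ near $D$, constant along normal geodesics. For small $\varepsilon,\delta>0$ put
\[
U=\{t<\varepsilon(\psi+\delta)\},\qquad V=\frac{\nabla(t-\varepsilon\psi)}{|\nabla(t-\varepsilon\psi)|}.
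\]
Uniformly in $\delta\in(0,1)$ we have
\[
\dive V=-H+O(\varepsilon)\ \text{ on }U\cap D,\qquad \langle V,\eta\rangle=-(1+\varepsilon^2|\nabla\vartheta|^2)^{-1/2}\ \text{ on }\p X,
\]
where $H$ is evaluated at the nearest boundary point. By \eqref{bdycond} and $H>0$, we can fix $\varepsilon$ so that on $U\cap D$ we have $\dive V+h<0$ when $\psi=-\vartheta$, and $\dive V-h<0$ when $\psi=\vartheta-\pi$. In the first case we can also arrange $U\subset D$.

Now $|\beta|=1$ on $\{\psi\geq0\}$, and $\nabla\vartheta\neq0$ on the compact set $\{\psi=0\}$. Hence for small $\delta$,
\[
|\beta|\geq(1+\varepsilon^2|\nabla\vartheta|^2)^{-1/2}\quad\text{on }\p X\cap U.
\]
On this set $\beta$ is positive in the first case and negative in the second. So \eqref{add} shows that $U\setminus E$ is null in the first case, and \eqref{remove} shows that $E\cap U$ is null in the second. This proves (1).

\textit{Step 3.} By Step 2, the frontier of $E$ can reach $\p X$ only in a compact subset of $\{|\beta|<1\}$, where $\beta$ is smooth. In ambient dimension three, the frontier of a minimizer with smooth data and $|\beta|<1$ is a smooth embedded surface up to the boundary \cite{Taylor,DM1,DM2}. From now on $E$ denotes the closed region bounded by this surface $\Sigma$.

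Let $\nu$ be the normal of $\Sigma$ pointing out of $E$, and let $A=\nabla\nu$. Let $\mu$ be the outward conormal of $\p\Sigma$ in $\Sigma$, and let $\bar\nu$ be its outward conormal in $E\cap\p X$. The first variation gives
\[
\operatorname{tr}A=-h,\qquad \mu=\cos\theta\,\bar\nu+\sin\theta\,\eta,\qquad \nu=\sin\theta\,\bar\nu-\cos\theta\,\eta .
\]
Since $0<\theta<\pi$ along $\p\Sigma$, we obtain (2).

\textit{Step 4.} We use the second variation formula of \cite{RS}, with the terms coming from the derivatives of $h$ and $\theta$. For all $f\in C^\infty(\Sigma)$,
\begin{align*}
0\leq{}&\int_\Sigma|\nabla f|^2-\left(\Ric(\nu,\nu)+|A|^2-\p_\nu h\right)f^2\\
&-\int_{\p\Sigma}\frac{\sff(\bar\nu,\bar\nu)+\cos\theta\,A(\mu,\mu)-\p_{\bar\nu}\theta}{\sin\theta}\,f^2 .
\end{align*}
By the Gauss equation and $|A|^2\geq h^2/2$,
\[
\Ric(\nu,\nu)+|A|^2=\tfrac12\left(R+|A|^2+h^2\right)-K\geq\tfrac12R+\tfrac34h^2-K .
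\]
Let $\tau$ be a unit tangent of $\p\Sigma$ and let $k=\langle\nabla_\tau\mu,\tau\rangle$ be its geodesic curvature. From $\eta=\sin\theta\,\mu-\cos\theta\,\nu$ we get $\sff(\tau,\tau)=k\sin\theta-\cos\theta\,A(\tau,\tau)$. As in \cite{Li}, it follows that
\[
\sff(\bar\nu,\bar\nu)+\cos\theta\,A(\mu,\mu)=H-h\cos\theta-k\sin\theta .
\]
Substituting these relations, we find
\begin{align*}
\int_\Sigma\left(|\nabla f|^2+Kf^2\right)+\int_{\p\Sigma}kf^2\geq{}&\int_\Sigma\left(\tfrac12R+\tfrac34h^2-|\nabla h|\right)f^2\\
&+\int_{\p\Sigma}\frac{H-h-|\nabla\vartheta|}{\sin\theta}f^2 .
\end{align*}
By \eqref{hdef}, \eqref{bdycond} and $R>0$, the right side is positive unless $f\equiv0$. Take $f=1$ on one component and $f=0$ on the others. By Gauss--Bonnet, that component has positive Euler characteristic. It is orientable, so it is a disk or a sphere. On a sphere, the same inequality gives $\lambda_1(-\Delta+K)>0$.
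\end{proof}

Removing $E$ leaves a manifold with convex edges along $\p\Sigma$. These can be rounded in a standard way, and we record the bound that we need.

\begin{lemma}\label{round}
Suppose two boundary faces of a Riemannian manifold meet along a compact edge, with interior angle in $(0,\pi)$. Suppose both faces satisfy $H>\phi$, where $\phi$ is continuous near the edge. Then the edge can be rounded off from the inside, in an arbitrarily small neighborhood, so that the new smooth boundary satisfies $H>\phi$.
\end{lemma}

\begin{proof}
Extend the manifold slightly, and write it near the edge as $\{f_1\leq0\}\cap\{f_2\leq0\}$ with $df_1,df_2$ independent. Let $\chi$ be smooth, with $\chi(s)=\max\{s,0\}$ for $|s|\geq1$ and $\chi''>0$ on $(-1,1)$. Put $f=f_2+\delta\chi((f_1-f_2)/\delta)$. The boundary of $\{f\leq0\}$ has mean curvature
\[
\frac1{|\nabla f|}\left(\operatorname{tr}_{T}\left(\chi'\nabla^2f_1+(1-\chi')\nabla^2f_2\right)+\frac{\chi''}{\delta}\left|(\nabla f_1-\nabla f_2)^{T}\right|^2\right),
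\]
where $T$ is its tangent plane. By independence, $|\nabla f|$ and $|(\nabla f_1-\nabla f_2)^T|$ have positive lower bounds. Where $\chi'$ is close enough to $0$ or $1$, the first term is close to the mean curvature of a face, so it exceeds $\phi$ for small $\delta$. Elsewhere the first term is bounded, and the second tends to $+\infty$ uniformly as $\delta\to0$.
\end{proof}

We fill in the spheres of Lemma \ref{bubble} with the collars of Mantoulidis and Schoen \cite{MS}. There will be infinitely many of these caps, so we must check that they create no shortcuts that destroy completeness.

\begin{lemma}\label{cap}
Let $\gamma$ be a metric on $\Sph^2$ with $\lambda_1(-\Delta+K)>0$, and let $\rho\in C^\infty(\Sph^2)$ satisfy $|\nabla\rho|\leq1$. Then $(\Sph^2,\gamma)$ is the minimal boundary of a PSC 3-ball on which $\rho$ extends to a $2$-Lipschitz function bounded below by $\min\rho$.
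\end{lemma}

\begin{proof}
By \cite[Section 1]{MS}, there is a smooth path of metrics $\gamma_s$, $s\in[0,1]$, with $\gamma_0=\gamma$ and with the following properties. The area form is independent of $s$, the first eigenvalue $\lambda(s)$ of $-\Delta_{\gamma_s}+K_{\gamma_s}$ is positive, and $\gamma_s$ is a fixed round metric for $s$ near $1$.

Let $u_s>0$ be the normalized first eigenfunction. The metric $\gamma_s+B^2u_s^2ds^2$ has minimal slices, and its scalar curvature is $2\lambda(s)+O(B^{-2})$. For large $B$ it is PSC. Near $s=1$ it is a round cylinder, which we close with a rotationally symmetric PSC cap.

Choose a cutoff $0\leq\zeta(s)\leq1$ with $\zeta(0)=1$, supported in a short interval on which $\gamma_s\geq\gamma/2$. The function $\zeta\rho+(1-\zeta)\min\rho$ has squared gradient at most $2+O(B^{-2})$. For large $B$ it is the required extension.
\end{proof}

\section{Decomposition results}\label{decomposition}

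The proof of Theorem \ref{decay} uses two known results on scalar curvature.

\begin{itemize}
\item[(G)] Suppose two PSC manifolds are glued by an isometry between compact boundary components, and the sum of the two outward mean curvatures is positive. Then the glued metric can be made smooth and PSC by an arbitrarily $C^0$-small change in any neighborhood of the seam. See \cite[Theorem 5]{BMN} and its proof, or \cite{BH}.
\item[(S)] The fundamental group of a manifold in $\cP$ contains no \emph{surface group}, that is, no subgroup isomorphic to the fundamental group of a closed orientable surface of genus at least one \cite{SY79,SY82}.
\end{itemize}

We also need two standard lemmas. The first makes the scalar curvature strictly positive.

\begin{lemma}\label{conformal}
Let $(M^3,g)$ be connected, with nonempty boundary, $R\geq0$ and $H>0$. For every $\varepsilon>0$ there is a smooth function $1\leq u\leq1+\varepsilon$ such that $u^4g$ is PSC and has boundary mean curvature $u^{-3}H$.
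\end{lemma}

\begin{proof}
The form $Q(v)=\int_M|\nabla v|^2+\frac14\int_{\p M}Hv^2$ controls the $W^{1,2}$ norm on each compact set. Given $0\leq f\in C_c^\infty(M)$, the Riesz theorem in the $Q$-completion of $C_c^\infty(M)$ yields a solution of
\[
-\Delta v=f\ \text{ in }M,\qquad 4\p_\eta v+Hv=0\ \text{ on }\p M .
\]
It is smooth up to the boundary. Testing with its negative part gives $v\geq0$. Testing with $(v-\max_{\operatorname{supp}f}v)_+$ shows that $v$ is bounded.

Choose such functions $f_i$ so that the sets $\{f_i>0\}$ cover $M$, and let $v_i$ be the solutions. If $c_i>0$ decrease fast enough, then $u=1+\sum c_iv_i$ is smooth and at most $1+\varepsilon$. The metric $u^4g$ has scalar curvature $u^{-5}(Ru-8\Delta u)>0$ and mean curvature $u^{-3}(Hu+4\p_\eta u)=u^{-3}H$.
\end{proof}

\begin{lemma}\label{compact}
A compact connected orientable 3-manifold whose fundamental group contains no surface group is a finite connected sum of compact handlebodies and closed manifolds in $\cP$.
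\end{lemma}

\begin{proof}
By the prime decomposition \cite{Hempel}, and since $\Sph^2\times\Sph^1\in\cP$, we may assume that the manifold is irreducible. Suppose first that it is closed. By geometrization \cite{MT}, it is a spherical space form, or it is hyperbolic, or its fundamental group contains $\mathbb Z^2$. The last case is excluded by hypothesis. So is the second, because closed hyperbolic 3-manifold groups contain surface groups \cite{KM}.

If the boundary is nonempty, cut along compressing disks until it is incompressible. The resulting pieces are irreducible and $\pi_1$-injective. By the loop theorem, their boundary components are $\pi_1$-injective too, so they are spheres. Thus every piece is a ball, and the manifold is a handlebody.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Here we prove the decomposition. The last sentence of the theorem then follows from the construction in Section \ref{construction}.

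\textit{Step 1.} We normalize the metric. Smoothing $d$, we obtain for any $\varepsilon>0$ a smooth proper function $r\geq1$ with $|\nabla r|\leq1$ and $r\geq(1-\varepsilon)d$. Now apply Lemma \ref{conformal}. The metric increases, so it stays complete and $|\nabla r|\leq1$ still holds. Taking $\varepsilon$ small and using \eqref{hyp}, we may assume that $R>0$, $H>0$, and
\begin{equation}\label{normalized}
rH\geq\tfrac43+3\kappa\quad\text{on }\p M\cap\{r\geq r_*\}
\end{equation}
for some $\kappa\in(0,1)$ and $r_*\geq1$.

\textit{Step 2.} We make the first round of cuts. Put $\Lambda=e^{6/\kappa}$, and choose $L>\Lambda$ with
\[
\frac43\cdot\frac{L+\Lambda}{L-\Lambda}\leq\frac43+\kappa .
\]
Take any $s_1\geq\Lambda r_*$ and set $s_{j+1}=4L^2s_j$. For $j\geq1$ choose regular values $a_j\in(s_j/(2L),s_j/L)$ and $b_j\in(Ls_j,2Ls_j)$ of $r$. The shells $\{a_j<r<b_j\}$ are disjoint, and $a_j\to\infty$. On $\p M$ define
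\[
\vartheta_j=\kappa\sqrt{1+\log^2(r/s_j)}-c_j,
\]
where $c_j\in(1,2)$ is chosen so that $0$ and $\pi$ are regular values. Then $\vartheta_j<0$ on $\{r=s_j\}$, and $|\nabla\vartheta_j|\leq\kappa/r$. On $\{\vartheta_j\leq\pi\}$ we have $s_j/\Lambda\leq r\leq\Lambda s_j$, and therefore
\[
h_{a_j,b_j}(r)+|\nabla\vartheta_j|\leq\frac{4/3+2\kappa}{r}<H .
\]
Lemma \ref{bubble} gives a compact region $E_j$ in the $j$-th shell which is a neighborhood of $\p M\cap\{r=s_j\}$. Its frontier $\Sigma_j$ is a finite union of disks and spheres. Let $X'$ be the closure of $M\setminus\bigcup_jE_j$.

We describe the boundary of $X'$. Put $s_0=0$. For $j\geq0$, the surface
\[
P_j=X'\cap\p M\cap\{s_j<r<s_{j+1}\}
\]
is compact. The boundary circle of a disk of $\Sigma_j$ is connected and misses $\{r=s_j\}$, so it lies in $P_{j-1}$ or in $P_j$. Let $F_j$ be the union of $P_j$, the disks attached to $P_j$, and the spheres of $\Sigma_{j+1}$. Then $\p X'$ is the disjoint union of the closed surfaces $F_j$, $j\geq0$.

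We claim that on all faces of $F_j$, for $j\geq1$,
\begin{equation}\label{inherited}
r>a_j\qquad\text{and}\qquad H>\frac{4}{3(r-a_j)} .
\end{equation}
On $P_j$ we have $r/(r-a_j)\leq L/(L-1)$, so this follows from \eqref{normalized}. Each other face lies in $\Sigma_i$ with $i\in\{j,j+1\}$, and there
\[
H=h_{a_i,b_i}(r)>\frac4{3(r-a_i)}\geq\frac4{3(r-a_j)} .
\]
The faces of $F_0$ are compact and have $H>0$. Hence \eqref{inherited} also holds for $j=0$, once we choose $a_0<0$ with $|a_0|$ large.

The edges of $X'$ have interior angle $\pi-\theta\in(0,\pi)$. We round them by Lemma \ref{round}. This gives a smooth manifold $X\subset X'$, closed as a subset of $M$. We keep the names $F_j$ for the parts of its boundary, and \eqref{inherited} still holds on them.

\textit{Step 3.} We show that $\pi_1(M)$ contains no surface group. Otherwise there is a $\pi_1$-injective map from a closed orientable surface of positive genus into $M$. Perform Step 2 with $s_1$ so large that its image lies in $X$. The boundary components of $X$ are compact, locally finite and strictly mean convex. Applying (G) along each of them gives a smooth PSC metric on the double of $X$. We may keep the proper function $r$ $2$-Lipschitz on the double, so this metric is complete. The double retracts onto $X$, so the surface is $\pi_1$-injective in it. This contradicts (S).

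By van Kampen's theorem, a piece obtained by cutting along disks and spheres is $\pi_1$-injective. So Lemma \ref{compact} applies to every component of every $E_j$, and to every compact connected piece that is cut out of $X$ by spheres.

\textit{Step 4.} We make the second round of cuts. Starting from $X_0=X$, we construct closed subsets $X_0\supset X_1\supset\cdots$ which are smooth manifolds with $H>0$. The boundary of $X_j$ will consist of $\bigcup_{i\geq j}F_i$ and finitely many new spheres.

Suppose $X_j$ is given. By \eqref{inherited} and compactness, there is a large regular value $b_j'$ of $r$ such that $r<b_j'$ and $H>h_{a_j,b_j'}(r)$ on $F_j$. Apply Lemma \ref{bubble} to $X_j$ with the values $a_j<b'_j$, taking $\vartheta=-1$ on $F_j$ and $\vartheta=4$ on the rest of $\p X_j$. We obtain a compact neighborhood $E_j'$ of $F_j$ that misses all other components of $\p X_j$. Its frontier is disjoint from $\p X_j$, so it consists of spheres. Let $X_{j+1}$ be the closure of $X_j\setminus E_j'$. The new boundary spheres have $H=h_{a_j,b_j'}(r)>0$, so the induction continues.

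The regions $E_j'$ are disjoint. They are locally finite, because $E_j'\subset\{r>a_j\}$ and $a_j\to\infty$. Thus $Y=\bigcap_jX_j$ is a smooth manifold, possibly empty or disconnected, on which $r$ is proper. Each component of $\p Y$ is a sphere with $H>0$ and $\lambda_1(-\Delta+K)>0$.

\textit{Step 5.} We fill in $\p Y$. To each of its spheres attach the ball of Lemma \ref{cap}, with $\rho$ the restriction of $r$. Call the result $\widehat Y$. The function $r$ extends to a $2$-Lipschitz function on $\widehat Y$. By the lower bound in Lemma \ref{cap}, each sublevel set meets only finitely many caps, so the extension is proper. Along each seam the sum of the mean curvatures is positive. By (G), $\widehat Y$ has a smooth PSC metric for which the extended function is $3$-Lipschitz. This metric is complete, so every component of $\widehat Y$ belongs to $\cP$.

\textit{Step 6.} We assemble the pieces. Lemma \ref{compact} provides a finite family of spheres in the interior of each $E_j$ and each $E_j'$. Let $\mathcal S$ consist of all these spheres and the components of $\p Y$. This is a locally finite disjoint family in the interior of $M$, and it misses $\bigcup_j\Sigma_j$.

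Cut $M$ along $\mathcal S$ and cap the resulting spheres. Then cut along $\bigcup_j\Sigma_j$ without capping. Rounding edges does not change the topology, so by Steps 3 and 5 every component we obtain is a compact handlebody or a manifold in $\cP$. (A sphere of $\p Y$ bounds a ball summand of some $E_j'$, which capping turns into $\Sph^3$.)

Now undo the cuts along $\bigcup_j\Sigma_j$. A sphere of $\Sigma_j$ is the whole boundary of the two handlebodies next to it. These are balls, and they glue to $\Sph^3\in\cP$. The remaining handlebodies are glued along disjoint disks, with finitely many disks on each. Each such gluing is the same as attaching a 1-handle, and the result is orientable because $M$ is. So every resulting component is a handlebody. Hence $\mathcal S$ presents $M$ as a connected sum of handlebodies and of manifolds in $\cP$.
\end{proof}

\begin{remark}
Both rounds are needed. The first makes the boundary components compact, but they may have any genus and their induced metrics are not controlled. The second produces the spectral condition of Lemma \ref{cap}. It is locally finite only because the disks of the first round satisfy \eqref{inherited}, which minimal disks would not.
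\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
A component $F$ of $\p M$ is the boundary of a handlebody summand $W$. Let $W_0\subset M$ be the corresponding piece, that is, $W$ with the caps removed. The group $\pi_1(F)$ maps onto the free group $\pi_1(W)=\pi_1(W_0)$, which injects into $\pi_1(M)$. This proves the first statement.

If $M$ is irreducible, each sphere in the frontier of $W_0$ bounds a ball in the interior of $M$. This ball cannot contain $W_0$, since $W_0$ contains $F$. Thus $M$ is the union of $W_0$ and these balls, and $M\cong W$.

If $M$ is contractible, it is irreducible by the Poincar\'e conjecture, so it is the thickening of a locally finite tree. The ends of the tree correspond to the ends of $\p M$. When $\p M\cong\R^2$, the tree is a ray with finite trees attached, and its thickening is a closed half-space.
\end{proof}

\section{Construction of Metrics}\label{construction}

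It remains to put metrics on the manifolds in our list. For compact handlebodies, mean convex flat metrics go back to Lawson and Michelsohn \cite{LM}. We use explicit Delaunay necks, which keep a uniform lower bound on $H$.

\begin{lemma}\label{handle}
Every handlebody admits a complete flat metric with $H\geq1$.
\end{lemma}

\begin{proof}
We first modify the unit ball of $\R^3$ near a pole. Let $\rho$ be the distance to the axis. If the outward normal of a surface of revolution makes the angle $\varphi(\rho)$ with the axis, then its mean curvature is $\Phi'(\rho)/\rho$, where $\Phi=\rho\sin\varphi$. The unit sphere has $\Phi=\rho^2$.

For $0<\delta<1/2$, choose a smooth function $q:[0,\delta]\to[1,2]$ that equals $1$ on $[0,\delta/2]$ and $2$ near $\delta$. Set
\[
\Phi(\rho)=\delta^2-\int_\rho^\delta s\,q(s)\,ds .
\]
On $[0,\delta/2]$ we have $\Phi=\rho^2/2+c$ with $0<c\leq\delta^2/2$. So $\Phi(\rho_0)=\rho_0$ at $\rho_0=1-\sqrt{1-2c}<\delta/2$, and $\rho^2\leq\Phi<\rho$ on $(\rho_0,\delta]$. The corresponding surface leaves the sphere smoothly and has $H=q\geq1$. It ends at the waist $\rho=\rho_0$ of a Delaunay unduloid. We have thus attached to the ball a half-neck that ends in a flat disk. The unduloid is symmetric about the plane of its waist, so two equal half-necks glue smoothly along these disks.

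Now represent each ball of the handlebody by a unit ball, with one half-neck for each end of a 1-handle attached to it. We use the same half-neck at both ends of a handle, with $\delta$ small enough that the half-necks on each ball are disjoint. Represent each handle by a further unit ball with two antipodal half-necks of that size. Gluing the disks isometrically, compatibly with orientations, gives a flat metric with $H\geq1$ on the handlebody. A path that crosses a handle has length at least $2$. Since the underlying graph is locally finite, the metric is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (2) implies (1). A metric as in (1) satisfies the hypotheses of Theorem \ref{decay}, so (1) implies (3) by Section \ref{decomposition}.

Assume (3). By Lemmas \ref{handle} and \ref{conformal} and a rescaling, each handlebody summand has a complete metric with $R>0$ and $H\geq1$. The other summands have complete PSC metrics by definition. Join the summands by the PSC tunnels of Gromov and Lawson \cite{GL}, one for each sphere of the connected sum. This changes the metric of a summand only inside a locally finite family of disjoint interior balls, which can be taken arbitrarily small. We choose them so that the sum of their diameters is at most $1$ in each summand. We also give each tunnel a round cylindrical middle part of length $2$. The result is a metric on $M$ with $R>0$ and $H\geq1$.

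To see that it is complete, consider a path of finite length. It crosses the middle parts completely only finitely many times. So it eventually stays in one punctured summand together with the adjacent tunnels. Within that set, distances between points of the punctured summand have decreased by at most $1$. Hence the path meets only a bounded part of the summand and finitely many tunnels, and it stays in a compact set. This proves (2).
\end{proof}

We finish with an example showing that the exponent in Theorem \ref{decay} cannot be improved.

\begin{example}\label{sharp}
Consider the complete plane curve whose curvature at arclength $s\in\R$ is
\[
k(s)=\frac{c}{\sqrt{4+s^2}\,\log^2(4+s^2)},
\]
with $c>0$ so small that $\int_\R k<\pi/2$. It bounds a convex region $\Omega$ diffeomorphic to a half-plane, and distances between its points are comparable to arclength. The product $M=\Sph^1\times\Omega$ is complete and flat. It has $H>0$, and $H\geq c'/(d\log^2d)$ for large $d$.

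This manifold is irreducible and its boundary is $\pi_1$-injective. So every properly embedded disk in it cuts off a ball, and in particular separates. On the other hand, $\pi_1(M)=\mathbb Z$, and a handlebody with nontrivial fundamental group contains a nonseparating disk. Thus $M$ is not a handlebody. By the proof of Corollary \ref{cor}, it does not satisfy (3) of Theorem \ref{main}.
\end{example}

\begin{thebibliography}{BGS25}

\bibitem[BGS25]{BGS} F.~Balacheff, T.~Gil Moreno de Mora Sard\`a and S.~Sabourau, \emph{Complete 3-manifolds of positive scalar curvature with quadratic decay}, Math. Ann. (2025).

\bibitem[BH23]{BH} C.~B\"ar and B.~Hanke, \emph{Boundary conditions for scalar curvature}, in Perspectives in Scalar Curvature, Vol.~2, World Scientific, 2023.

\bibitem[BBM11]{BBM} L.~Bessi\`eres, G.~Besson and S.~Maillot, \emph{Ricci flow on open 3-manifolds and positive scalar curvature}, Geom. Topol. 15 (2011).

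\bibitem[BMN11]{BMN} S.~Brendle, F.~C. Marques and A.~Neves, \emph{Deformations of the hemisphere that increase scalar curvature}, Invent. Math. 185 (2011).

\bibitem[CaL24]{CL} A.~Carlotto and C.~Li, \emph{Constrained deformations of positive scalar curvature metrics}, J. Differential Geom. 126 (2024).

\bibitem[CW24]{CW} X.~Chai and G.~Wang, \emph{Dihedral rigidity in hyperbolic 3-space}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem[CWY10]{CWY} S.~Chang, S.~Weinberger and G.~Yu, \emph{Taming 3-manifolds using scalar curvature}, Geom. Dedicata 148 (2010).

\bibitem[Che25]{Chen} S.~Chen, \emph{Optimal decay constant for complete manifolds of positive scalar curvature with quadratic growth}, preprint, 2025.

\bibitem[ChL24]{ChL} O.~Chodosh and C.~Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024).

\bibitem[DM15]{DM1} G.~De Philippis and F.~Maggi, \emph{Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law}, Arch. Ration. Mech. Anal. 216 (2015).

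\bibitem[DM17]{DM2} G.~De Philippis and F.~Maggi, \emph{Dimensional estimates for singular sets in geometric variational problems with free boundaries}, J. Reine Angew. Math. 725 (2017).

\bibitem[Gro23]{Gromov} M.~Gromov, \emph{Four lectures on scalar curvature}, in Perspectives in Scalar Curvature, Vol.~1, World Scientific, 2023.

\bibitem[GL80]{GL} M.~Gromov and H.~B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980).

\bibitem[Hem76]{Hempel} J.~Hempel, \emph{3-Manifolds}, Ann. of Math. Stud. 86, Princeton University Press, 1976.

\bibitem[KM12]{KM} J.~Kahn and V.~Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. 175 (2012).

\bibitem[LM84]{LM} H.~B. Lawson and M.-L. Michelsohn, \emph{Embedding and surrounding with positive mean curvature}, Invent. Math. 77 (1984).

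\bibitem[LUY24]{LUY} M.~Lesourd, R.~Unger and S.-T. Yau, \emph{The positive mass theorem with arbitrary ends}, J. Differential Geom. 128 (2024).

\bibitem[Li20]{Li} C.~Li, \emph{A polyhedron comparison theorem for 3-manifolds with positive scalar curvature}, Invent. Math. 219 (2020).

\bibitem[MS15]{MS} C.~Mantoulidis and R.~Schoen, \emph{On the Bartnik mass of apparent horizons}, Classical Quantum Gravity 32 (2015).

\bibitem[MT14]{MT} J.~Morgan and G.~Tian, \emph{The Geometrization Conjecture}, Clay Math. Monogr. 5, Amer. Math. Soc., 2014.

\bibitem[PSC26]{Class} \emph{On the classification of 3-manifolds admitting positive scalar curvature}, preprint, arXiv:2612.20634.

\bibitem[RS97]{RS} A.~Ros and R.~Souam, \emph{On stability of capillary surfaces in a ball}, Pacific J. Math. 178 (1997).

\bibitem[SY79]{SY79} R.~Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. 110 (1979).

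\bibitem[SY82]{SY82} R.~Schoen and S.-T. Yau, \emph{Complete three-dimensional manifolds with positive Ricci curvature and scalar curvature}, in Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton University Press, 1982.

\bibitem[Tay77]{Taylor} J.~E. Taylor, \emph{Boundary regularity for solutions to various capillarity and free boundary problems}, Comm. Partial Differential Equations 2 (1977).

\bibitem[Wan22]{Wang} J.~Wang, \emph{Topology of 3-manifolds with uniformly positive scalar curvature}, preprint, arXiv:2212.14383.

\bibitem[Wu24]{Wu} Y.~Wu, \emph{Capillary surfaces in manifolds with nonnegative scalar curvature and strictly mean convex boundary}, arXiv:2405.03993.

\bibitem[Yau82]{Yau} S.-T. Yau, \emph{Problem section}, in Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton University Press, 1982.

\end{thebibliography}

\end{document}
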